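\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Do}{\Delta^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\KL}{KL}

\title{Robust Information Acquisition Design\\ with Costly Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

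\begin{document}
\maketitle

\begin{abstract}
A designer without transfers commits to how she will act on a sender's evidence. When evidence is free, Gao and Luo show that an allocation rule is robust to the prior exactly when it is experiment-neutral, that is, implementable by looking at the posterior alone. We characterize robust rules under general costs and arbitrary restrictions on experiments, and experiment-neutral rules under every continuous, monotone cost that is subadditive or positive. With subadditive costs, robustness requires the sender's rent to cover the cost of one \emph{draw} from the prescribed lottery, while neutrality requires it to cover the cost of learning the \emph{lottery itself}. If the sender's belief is private, each cost is replaced by its concave envelope. Robustness and neutrality then agree for all rules only if information is free. Gao and Luo conjecture that their results survive small uniformly posterior separable costs. Rule by rule, the equivalence does survive for Lipschitz potentials, but it fails for mutual information.
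\end{abstract}

\section{Introduction}

A regulator who publishes a standard for approving drugs will apply it to many products, some promising and some doubtful. She would like the chance of approval to depend on how well a drug works, and not on what was believed about it beforehand. She would also like the standard to refer only to how convincing the final evidence is, and not to the design of the trial. The firm, however, chooses the trial and pays for it.

\citet{GL} study this problem when all experiments are available and free. Let $p$ assign a lottery over actions to each state. Let $g_p(\mu)$ be Sender's \emph{rent} at belief $\mu$: his payoff from $p$, less his payoff from the action that is worst for him at $\mu$. Their main result, the grim-trigger robustness principle, says that three things are equivalent: $p$ is implementable at every prior (robustness); $p$ is implementable by a mechanism that depends only on the posterior (experiment neutrality); and $g_p\geq0$. They leave open what happens when experiments are restricted, when Sender has private information, and when experiments are costly. For costs, they conjecture that their results extend to arbitrarily small uniformly posterior separable (UPS) costs, and leave costs of a fixed size unresolved.

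We take up all three questions. Theorem \ref{t:impl} characterizes the rules that can be implemented on any set of priors, public or private, for any feasible set of experiments and any cost under which a cheapest adequate experiment exists.

Our main result, Theorem \ref{t:main}, extends the robustness principle to all continuous, monotone and subadditive costs. This class includes zero cost and every UPS cost with a continuous potential, at any scale. View $p$ as the experiment that reports one action drawn from $p(t)$, and let $\Pi_p$ be the experiment that reports the lottery $p(t)$. Writing $C$ for the cost and $\cav$ for the concave envelope in the prior, the necessary and sufficient conditions for implementation at every prior are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & \text{any mechanism} & \text{posterior only}\\ \hline
\text{public prior} & g_p\geq C(p,\cdot) & g_p\geq C(\Pi_p,\cdot)\\
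\text{private prior} & g_p\geq \cav C(p,\cdot) & g_p\geq \cav C(\Pi_p,\cdot).
\end{array}
\]
The main step is necessity in the right column. A mechanism that sees only the posterior cannot tell a Sender who has just finished an experiment from one who has not begun. If it induces a draw from $p(t)$ at every prior, then Sender can only stop where further draws are worthless to buy or cost nothing, and so he must be paid as if he had identified the lottery. It follows that zero is the only cost in the class for which robustness and neutrality always agree (Proposition \ref{p:sharp}). Theorem \ref{t:general} characterizes neutrality without subadditivity, and Proposition \ref{p:disc} treats discontinuous and infinite costs.

We then specialize to UPS costs. Under mutual information, neutrality reduces to a single Kraft inequality (Proposition \ref{p:entropy}). Theorem \ref{t:small} settles the small-cost conjecture for the robustness principle. It holds approximately if Sender is never indifferent among all actions. For a fixed rule, robustness and neutrality agree at small costs if the potential is Lipschitz, but need not agree under mutual information. Finally, we determine which stable matching mechanisms are robust in Gao and Luo's school choice model.

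Section 2 sets up the model, Section 3 treats general technologies, and Section 4 contains the main result. Section 5 studies UPS costs, Section 6 gives the application, and Section 7 lists what remains open. Proofs are in Appendix A. Appendix B allows many senders, and Appendix C has two counterexamples.

\subsection{Related Literature}

\paragraph{Contracting for Information.}
The model, the grim-trigger punishment and the notions of robustness and neutrality are those of \citet{GL}, the closest work to ours. \citet{BGL} also give the receiver commitment power, but hold the prior fixed. With transfers and a fixed prior, \citet{RS} study contracts on the realized posterior, \citet{Y} compares contracts on experiments with contracts on results, and \citet{WZ} study unverifiable findings. The interim participation constraint in the last paper is, like our conditions, imposed belief by belief. \citet{BDL} study mechanism design when a privately informed agent acquires evidence.

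\paragraph{Costs of Information.}
UPS costs are due to \citet{CDL}. Under such costs, optimal posteriors stay optimal when the prior moves within their convex hull, and the intuition for our main step is related to this property. Our subadditivity condition is a weak form of the sequential learning-proofness of \citet{BZ}, who show that this property characterizes the costs generated by optimal sequential sampling. Lemma \ref{l:capacity} is a version of the classical optimality condition for channel capacity \citep[Section 4.5]{G}.

\paragraph{Robustness and Matching.}
Asking one mechanism to work for all beliefs follows \citet{BM}. We replace belief-dependent punishments with a single lottery by the minimax argument familiar from the theory of dominance \citep{P}. In the application, the use of the leftover school as a punishment is Gao and Luo's, and builds on \citet{GHT}. Our addition is that the resulting bound is also necessary.

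\section{Model}

There are finite sets $\A$ of actions and $\T$ of states. Sender's payoff is $u(a,t)$, extended linearly to lotteries. Write $\Delta=\Delta(\T)$, and $\Do$ for the full-support beliefs.

An experiment is a map $E:\T\to\Delta(S)$, where $S=[0,1]$; other standard Borel signal spaces are embedded in $S$. We write $E\succeq F$ if $F$ is a garbling of $E$, and $E\otimes F$ for running both independently conditional on the state. The \emph{null} experiment always sends the same signal. At prior $\mu$, $E$ generates a distribution of posteriors $\tau(E,\mu)$ with mean $\mu$, and every distribution with mean $\mu$ arises in this way \citep{KG}. Sender pays $C(E,\mu)\in[0,\infty]$, where $\infty$ means that $E$ is unavailable.

Designer commits to a mechanism $m(\mu,E,s)\in\Delta(\A)$, measurable in the signal $s$. Sender then chooses an experiment to maximize expected payoff net of cost. An \emph{allocation rule} is a map $p:\T\to\Delta(\A)$. The mechanism \emph{implements} $p$ at $\mu$ if some optimal experiment of finite cost leads to the lottery $p(t)$ in each state $t$.

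A mechanism is \emph{prior-blind} if it does not depend on $\mu$. Such a mechanism can be used when $\mu$ is Sender's private belief. A mechanism is \emph{belief-based} if it is a Borel function $m(\nu)$ of the posterior $\nu$ alone.\footnote{For each $E$, fix densities $e_t$ of $E(t)$ with respect to $\sum_{t'}E(t')$ such that $\sum_te_t\equiv1$, and let $\nu(t)$ be proportional to $\mu(t)e_t(s)$. The support of $\nu$ is then the same for all $\mu\in\Do$. Gao and Luo write general mechanisms as $m(\tau,\nu)$. Since $\tau$ determines $\mu$ and $\nu$ is a sufficient statistic for $s$, this implements the same rules when costs depend only on $\tau$.}

\begin{definition}
A rule $p$ is \emph{robust} if some mechanism implements it at every $\mu\in\Do$. It is \emph{privately robust} if the mechanism can be taken prior-blind, \emph{experiment-neutral} (or \emph{neutral}) if it can be taken belief-based, and \emph{privately neutral} if it can be taken to be both.
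\end{definition}

Unlike Gao and Luo, we do not ask a neutral mechanism to induce full revelation. With costs, that would make Sender pay for information that $p$ ignores.

Let $u_p=(u(p(t),t))_{t\in\T}$, and identify actions and lotteries with constant rules. Let $r(\mu)$ be a Borel selection of actions minimizing $\mu\cdot u_a$. Sender's \emph{rent} is
\[
g_p(\mu)=\mu\cdot(u_p-u_{r(\mu)})=\max_{\alpha\in\Delta(\A)}\mu\cdot(u_p-u_\alpha),
\]
which is convex and piecewise linear. A rule $p$ is itself an experiment, with signals in $\A$. Its \emph{cells} are its level sets in $\T$. For a cell $B$, we write $p(B)$ for the common lottery and $\Delta(B)$ for the beliefs supported in $B$. The experiment $\Pi_p$ reveals the cell. Thus $\Pi_p\succeq p$, and the two are equivalent when $p$ is deterministic.

\section{Implementability}

We begin without any structure on costs. Only experiments $E\succeq p$ can induce $p$, so the least cost of inducing it is
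\[
K_p(\mu)=\inf\{C(E,\mu):E\succeq p\}.
\]
If $K_p(\mu)=\infty$, then $p$ is not implementable at $\mu$. The infimum is attained if, for example, $C$ is Blackwell monotone, or finitely many experiments are available, or all available experiments are free. Sender's rent relative to a deviation $F$ is
\[
g_p^F(\mu)=\max\{\mu\cdot(u_p-u_q): q\text{ is a rule with }F\succeq q\}.
\]
For a function $f$ on $M\subset\Delta$ and $\mu\in\conv M$, let $\cav_Mf(\mu)$ be the supremum of $\sum_k\lambda_kf(\mu_k)$ over finite convex combinations $\mu=\sum_k\lambda_k\mu_k$ with $\lambda_k>0$ and $\mu_k\in M$. We omit $M$ when $M=\Delta$.

\begin{theorem}[Implementation with Any Technology]\label{t:impl}
Let $M\subset\Do$, and suppose $K_p(\mu)$ is finite and attained for each $\mu\in M$. Some mechanism implements $p$ at every $\mu\in M$ if and only if $g_p^F\geq K_p-C(F,\cdot)$ on $M$ for every $F$. Moreover, the following are equivalent.
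\begin{enumerate}
\item A prior-blind mechanism implements $p$ at every $\mu\in M$.
\item For every $F$, $g_p^F\geq\cav_M[K_p-C(F,\cdot)]$ on $\conv M$.
\item For every $F$ there is a rule $q_F$, a garbling of $F$, with $\mu\cdot(u_p-u_{q_F})\geq K_p(\mu)-C(F,\mu)$ for all $\mu\in M$.
\end{enumerate}
If the null experiment is free, it is the only $F$ that needs checking. For it, $g_p^F=g_p$ and $q_F$ is a constant \emph{default lottery}.
\end{theorem}

A Designer who does not know the belief must use one punishment against all beliefs in $M$. She then faces their incentive constraints in every weighted average, which is what the concave envelope records. When costs are linear in the belief, this takes nothing away.

\begin{corollary}[Restricted Experiments]\label{c:restricted}
Let $\X$ be any set of experiments. Suppose $C(E,\mu)=\sum_t\mu(t)c(E,t)<\infty$ for $E\in\X$, $C=\infty$ otherwise, and $K_p$ is attained. Then $p$ is robust if and only if it is privately robust. If $c=0$, this holds if and only if $p$ is a garbling of some member of $\X$, and every $F\in\X$ can be garbled into a rule $q$ with $u(p(t),t)\geq u(q(t),t)$ for all $t$.
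\end{corollary}

This covers the lattices of experiments that Gao and Luo ask about. If $\X$ has a least informative member, only that member needs checking, since its garblings are garblings of all the others. In their unrestricted model, $p$ is robust exactly when one lottery is weakly worse than $p$ in every state.

\section{Robustness}

\subsection{The Costly Robustness Principle}

\begin{definition}
The cost is \emph{regular} if $C(E,\mu)=C(\tau(E,\mu))$ for a real-valued, weakly continuous function on $\Delta(\Delta)$ that vanishes at point masses and weakly increases under mean-preserving spreads. It is \emph{subadditive} if, for all $E$, $F$ and $\mu$,
\begin{equation}\label{e:sub}
C(E\otimes F,\mu)\leq C(E,\mu)+\int C(F,\nu)\,d\tau(E,\mu)(\nu).
\end{equation}
\end{definition}

Subadditivity says that two experiments cost no more together than in turn. A UPS cost has the form $C_\phi(\tau)=\int\phi\,d\tau-\phi(\int\nu\,d\tau)$. If the potential $\phi$ is convex and continuous on $\Delta$, then $C_\phi$ is regular and satisfies \eqref{e:sub} with equality. The maximum of finitely many such costs is also regular and subadditive.

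\begin{theorem}[Costly Robustness Principle]\label{t:main}
Let $C$ be regular and subadditive. An allocation rule $p$ is
\begin{enumerate}
\item robust if and only if $g_p\geq C(p,\cdot)$ on $\Delta$;
\item privately robust if and only if $g_p\geq\cav C(p,\cdot)$ on $\Delta$;
\item experiment-neutral if and only if $g_p\geq C(\Pi_p,\cdot)$ on $\Delta$;
\item privately neutral if and only if $g_p\geq\cav C(\Pi_p,\cdot)$ on $\Delta$.
\end{enumerate}
In (3), it suffices to choose $p(B)$ when the posterior is supported in a cell $B$, and $r(\nu)$ at any other posterior $\nu$. In (4), one default lottery replaces $r$.
\end{theorem}

When $C=0$, all four conditions read $g_p\geq0$. This recovers Gao and Luo's equivalence and shows that it is unaffected by private information. For deterministic rules, robustness and neutrality remain equivalent however large the cost. For random rules they can be far apart. Approving a drug with probability $0.51$ if it works and $0.50$ if it does not takes almost no information, but doing so neutrally takes enough rent to pay for certainty.

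The necessity argument in (3) allows arbitrary Borel mechanisms and experiments that vary with the prior. Let $w(\nu)$ be what Sender loses, relative to $p$, by stopping at belief $\nu$. Suppose we know that at every prior he spends at least the cost of $n$ draws from $p(t)$. Since he could have stopped at once, $w(\nu)$ is at least the cost of $n$ draws at $\nu$. But $w$ averages to zero over his equilibrium posteriors, because he receives $p$. So $n$ further draws are free wherever he stops. His experiment already supplies one draw, so by subadditivity he spends at least the cost of $n+1$. Infinitely many draws identify the cell.

The next result shows exactly when these distinctions matter. We fix $\T$ and $C$ and vary the decision problem.

\begin{proposition}[Sharpness]\label{p:sharp}
Let $C$ be regular and subadditive.
\begin{enumerate}
\item Every robust rule is neutral, for every $(\A,u)$, if and only if $C=0$. If $C\neq0$, there is a counterexample with two actions and state-independent payoffs.
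\item Every robust rule is privately robust, for every $(\A,u)$, if and only if $C(E,\cdot)$ is concave for every $E$ with finitely many signals.
\end{enumerate}
\end{proposition}

\subsection{Beyond Subadditivity and Continuity}

Without subadditivity, the most tempting deviation may be to leave a small chance of an inconclusive result. The rent must then cover a marginal cost instead of a total cost.

Call a regular cost \emph{positive} if it vanishes only at point masses. A \emph{standard of proof} for $p$ is a closed set $Y\subset\bigcup_B\Delta(B)$ that contains all degenerate beliefs, the union being over cells. Let $K_Y(\mu)$ be the least cost of a distribution on $Y$ with mean $\mu$; it exists by compactness. Define
\[
D_Y(\nu)=\sup\frac{K_Y(\mu)-C(\tau)}{\beta},
\]
where the supremum is over $\beta\in(0,1]$ and $\tau=\beta\delta_\nu+(1-\beta)\tau'$ such that $\tau'(Y)=1$ and the mean $\mu$ of $\tau$ lies in $\Do$. This is the most that Sender can save, per unit of probability, by stopping at $\nu$. It does not depend on $u$.

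\begin{theorem}[Neutrality without Subadditivity]\label{t:general}
Let $C$ be regular and positive. Then $p$ is experiment-neutral if and only if $g_p\geq D_Y$ on $\Delta$ for some standard of proof $Y$.
\end{theorem}

If $p$ is one-to-one, the only standard of proof is the set of degenerate beliefs, and the test is explicit. For example, let $H$ be entropy, $I=C_{-H}$ mutual information, and $C=I^2$. The ratio defining $D_Y$ is $2H(\mu)H(\nu)-\beta H(\nu)^2$. Taking $\mu$ uniform and $\beta\to0$ shows that a one-to-one rule is neutral exactly when $g_p\geq2\log|\T|\cdot H$. The formula in Theorem \ref{t:main} would have asked only for $g_p\geq H^2$.

Nonzero costs that do not depend on the prior are not regular, nor are costs that make some experiments unavailable. For these we have the following.

\begin{proposition}[Discontinuous Costs]\label{p:disc}
Suppose the null experiment is free.
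\begin{enumerate}
\item Let $C:\Delta(\Delta)\to[0,\infty]$ be lower semicontinuous, subadditive, and weakly increasing under mean-preserving spreads. A belief-based mechanism implements $p$ at every prior in $\Delta$, on that prior's support, if and only if $g_p\geq C(\Pi_p,\cdot)$ on $\Delta$.
\item Suppose that at every $\mu\in\Do$, informative experiments have positive cost, and experiments of finite cost yield full-support posteriors almost surely. Then every neutral rule is constant.
\end{enumerate}
\end{proposition}

Part (2) applies to the log-likelihood ratio costs of \citet{PST} with positive coefficients, and to costly Gaussian sampling.

\section{Uniformly Posterior Separable Costs}

\subsection{Mutual Information}

Let $\KL$ denote Kullback--Leibler divergence. For a lottery $\alpha$, write $x^\alpha_t=u(p(t),t)-u(\alpha,t)$.

\begin{proposition}[Kraft Inequality]\label{p:entropy}
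Let $C=\kappa I$ with $\kappa>0$.
\begin{enumerate}
\item Robustness and private robustness of $p$ are both equivalent to the existence of $\alpha,q\in\Delta(\A)$ with
\[
x^\alpha_t\geq\kappa\KL(p(t)\,\|\,q)\quad\text{for all }t.
\]
\item Neutrality and private neutrality of $p$ are both equivalent to the existence of $\alpha\in\Delta(\A)$ with
\[
\sum_{\text{cells }B}\exp\Big(-\frac1\kappa\min_{t\in B}x^\alpha_t\Big)\leq1.
\]
\end{enumerate}
\end{proposition}

In (2), Sender's gains over the default, in units of $\kappa$, must be large enough to serve as idealized code lengths for the cells.

\subsection{Small Costs}

Let $C=\kappa C_\phi$. A property holds \emph{at small costs} if it holds for all sufficiently small $\kappa>0$. The conditions of Theorem \ref{t:main} tighten as $\kappa$ grows, so a property that fails at small costs fails for every $\kappa>0$. The answer depends on the set $Z_p=\{\mu\in\Delta:g_p(\mu)=0\}$ of beliefs at which the costless constraint binds.

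\begin{theorem}[The Small-Cost Limit]\label{t:small}
Let $\phi$ be continuous and strictly convex, and let $p$ be nonconstant with $g_p\geq0$.
\begin{enumerate}
\item If $Z_p=\varnothing$, all four properties in Theorem \ref{t:main} hold at small costs. If $u(\cdot,t)$ is nonconstant for every $t$, rules with everywhere positive rent are dense among rules with nonnegative rent.
\item If $\phi$ is Lipschitz, each of the four properties holds at small costs if and only if $Z_p\subset\Delta(B)$ for some cell $B$.
\item If $\phi=-H$, then $p$ is neutral at small costs if and only if $Z_p=\varnothing$. It is robust at small costs if and only if $Z_p=\varnothing$, or some cell $B$ satisfies $Z_p\subset\Delta(B)$ and $\supp p(t)\subset\supp p(B)$ for all $t$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) give two senses in which the conjecture is right. Part (3) shows that it is false as an exact statement. Let $\T=\{1,2,3\}$, $\A=\{0,1\}$, $u_0=(0,0,0)$ and $u_1=(-1,1,2)$. Let $p$ choose action $1$ with probabilities $(\frac12,\frac12,\frac34)$. Then
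\[
g_p(\mu)=\tfrac12\mu(3)+\tfrac12|\mu\cdot u_1|,\qquad Z_p=\{(\tfrac12,\tfrac12,0)\}.
\]
Under mutual information, this rule is robust at small costs and is not neutral for any $\kappa>0$.

Robustness itself can also be lost at once. In the prosecutor example of \citet{KG}, every rule is robust when information is free. The rule that convicts exactly the guilty has zero rent when the defendant is surely innocent, and it violates the support condition in (3). It is therefore not robust under any positive multiple of mutual information.

\section{Application: Stable Matching}

Default lotteries are useful even when information is free. In Gao and Luo's school choice model, $n$ students are matched one-to-one with $n$ schools. Rankings are strict and all partners are acceptable. Each student is a Sender, whose independent type determines his payoffs and his value to each school.

A \emph{stable mechanism} $\psi$ selects a stable matching for each profile $P$ of rankings, and so induces an allocation rule for any type spaces and payoffs. Call $\psi$ \emph{robust} if this rule is always robust at zero cost. Gao and Luo (Proposition 5) show that student-proposing deferred acceptance is robust. They leave open whether a stable rule that only sometimes departs from it can be.

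When student $i$ is removed from $P$, one school goes unmatched, and it is the same school in every stable matching \citep{MW}. Call it $i$'s \emph{leftover school} $d_i(P)$.

\begin{proposition}\label{p:match}
A stable mechanism $\psi$ is robust if and only if, at every $P$, every student $i$ weakly prefers $\psi_i(P)$ to $d_i(P)$. For $n\geq3$, student-proposing deferred acceptance is not the only such mechanism.
\end{proposition}

\section{Discussion}

Robustness and experiment neutrality coincide when information is free because a draw from a lottery and knowledge of the lottery then cost the same. When they do not, a Designer who wants to randomize gains from contracting on the design of the experiment.

Some cases remain open. We do not characterize neutrality for regular costs that are neither subadditive nor positive. Nor do we characterize it in general for irregular costs when only full-support priors are admitted. Appendix C shows that the formula of Theorem \ref{t:main} fails in both cases. With private information, we ask that every belief lead to the same rule, so we do not study screening. With many senders and positive costs, our result covers equilibria in which each experiment depends only on its own Sender's prior.

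\section*{Appendix A: Omitted Proofs}

\subsection*{A.I: Proofs for Section 3}

\begin{lemma}\label{l:minimax}
Let $X\subset\mathbb R^{\T}$ be nonempty, compact and convex, and let $h(\mu)=\max_{x\in X}\mu\cdot x$. Let $M\subset\Delta$ and $f:M\to[-\infty,\infty)$. There is $x\in X$ with $\mu\cdot x\geq f(\mu)$ for all $\mu\in M$ if and only if $h\geq\cav_Mf$ on $\conv M$.
\end{lemma}

\begin{proof}
Given such an $x$, we have $h(\sum_k\lambda_k\mu_k)\geq\sum_k\lambda_k\mu_k\cdot x\geq\sum_k\lambda_kf(\mu_k)$. Conversely, take finitely many $\mu_k\in M$ at which $f$ is finite. By the minimax theorem, with $\lambda$ ranging over probability vectors,
\[
\max_{x\in X}\min_k\,[\mu_k\cdot x-f(\mu_k)]
=\min_\lambda\Big[h\Big(\sum_k\lambda_k\mu_k\Big)-\sum_k\lambda_kf(\mu_k)\Big]\geq0.
\]
So the compact sets $\{x\in X:\mu\cdot x\geq f(\mu)\}$, $\mu\in M$, have the finite intersection property, and hence a common point.
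\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:impl}}
\begin{proof}
The set of rules that are garblings of $F$ is compact and convex. Indeed, it is the image of the weak$^*$ compact convex set of decision rules in $L^\infty(\sum_tF(t))^{\A}$ under a weak$^*$ continuous linear map. Lemma \ref{l:minimax}, with $X=\{u_p-u_q:F\succeq q\}$, shows that (2) and (3) are equivalent.

Assume (1). Let $q_F$ be the rule that results when Sender chooses $F$; it does not depend on $\mu$. The equilibrium experiment at $\mu$ has $p$ as a garbling, so Sender's equilibrium payoff is at most $\mu\cdot u_p-K_p(\mu)$. It is at least $\mu\cdot u_{q_F}-C(F,\mu)$. This gives (3).

Assume (3). Let the mechanism garble each $E\succeq p$ into $p$, and each other $F$ into $q_F$. It is prior-blind. At $\mu\in M$, a cheapest $E\succeq p$ yields $\mu\cdot u_p-K_p(\mu)$, and no experiment yields more. This gives (1).

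A general mechanism can be chosen separately at each prior, so the first assertion is the equivalence of (1) and (2) applied to each singleton $\{\mu\}$. Finally, suppose the null experiment is free. Its garblings are the constant rules, which are garblings of every $F$, and $K_p-C(F,\cdot)\leq K_p$. So its constraint implies all the others.
\end{proof}

\subsubsection*{PROOF OF COROLLARY \ref{c:restricted}}
\begin{proof}
If no $E\in\X$ has $E\succeq p$, then $p$ is not implementable. Otherwise $K_p$ is a finite-valued infimum of linear functions, so $K_p-C(F,\cdot)$ is concave on $\Do$ for each $F\in\X$. It equals its concave envelope, and the two conditions in Theorem \ref{t:impl} coincide. If $c=0$, condition (3) reads $\mu\cdot(u_p-u_{q_F})\geq0$ on $\Do$, which is the stated statewise inequality.
\end{proof}

\subsection*{A.II: Proofs for Section 4}

We use two standard facts about regular costs. First, $E\succeq F$ implies $C(E,\cdot)\geq C(F,\cdot)$, because $\tau(E,\mu)$ is a mean-preserving spread of $\tau(F,\mu)$. Second, if $E$ has finitely many signals, then $\tau(E,\cdot)$, and hence $C(E,\cdot)$, is continuous on $\Delta$. This is because the probability of each signal is continuous in the prior, and so is its posterior wherever that probability is positive.

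Given a belief-based mechanism $m$ and a rule $p$, define
\[
w(\nu)=\nu\cdot(u_p-u_{m(\nu)}),\qquad L(\tau)=C(\tau)+\int w\,d\tau.
\]
The function $w$ is bounded and Borel, and $w\leq g_p$. Sender's net payoff from $\tau$ at prior $\mu$ is $\mu\cdot u_p-L(\tau)$, so he minimizes $L$. Suppose $m$ implements $p$ at $\mu$ through $E_\mu$, and let $\tau_\mu=\tau(E_\mu,\mu)$. Then $E_\mu\succeq p$, and Sender's gross payoff is $\mu\cdot u_p$. Hence
\begin{align}
&\int w\,d\tau_\mu=0,\label{e:zero}\\
&C(\tau_\mu)\leq C(\tau)+\int w\,d\tau\quad\text{for every $\tau$ with mean $\mu$}.\label{e:ic}
\end{align}

\begin{lemma}\label{l:stop}
Let $C$ be regular, and let a belief-based $m$ implement $p$ at every $\mu\in\Do$. If $f$ is continuous on $\Delta$ and $C(\tau_\mu)\geq f(\mu)$ for all $\mu\in\Do$, then $w\geq f$ on all of $\Delta$.
\end{lemma}

\begin{proof}
Fix $\nu\in\Delta$ and $\rho\in\Do$. For $\eps\in(0,1)$, the distribution $\tau^\eps=(1-\eps)\delta_\nu+\eps\delta_\rho$ has mean $\mu_\eps\in\Do$. By \eqref{e:ic},
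\[
f(\mu_\eps)\leq C(\tau_{\mu_\eps})\leq C(\tau^\eps)+(1-\eps)w(\nu)+\eps w(\rho).
\]
As $\eps\to0$, $\mu_\eps\to\nu$ and $C(\tau^\eps)\to C(\delta_\nu)=0$.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:main}}
\begin{proof}
For continuous $f$, Lemma \ref{l:minimax} and the density of $\Do$ in $\Delta$ give
\begin{equation}\label{e:default}
g_p\geq\cav f\iff\text{some }\alpha\in\Delta(\A)\text{ has }\mu\cdot(u_p-u_\alpha)\geq f(\mu)\text{ for all }\mu\in\Do,
\end{equation}
and the inequality on the right then holds on $\Delta$. The null experiment is free, and $K_p=C(p,\cdot)$ is attained and continuous. So (1) and (2) follow from Theorem \ref{t:impl} and \eqref{e:default}.

\medskip\noindent\emph{Necessity in (3).}
Let a belief-based $m$ implement $p$ at every $\mu\in\Do$. Let $p^n$ be the experiment consisting of $n$ conditionally independent draws from $p(t)$. Put $f_n=C(p^n,\cdot)$, with $f_0=0$. We claim that for every $n$,
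\begin{equation}\label{e:induct}
C(\tau_\mu)\geq f_n(\mu)\quad\text{for all }\mu\in\Do.
\end{equation}
This holds for $n=0$. If it holds for $n$, Lemma \ref{l:stop} gives $w\geq f_n\geq0$ on $\Delta$, and then \eqref{e:zero} gives $\int f_n\,d\tau_\mu=0$. Since $E_\mu\succeq p$, we have $E_\mu\otimes p^n\succeq p^{n+1}$. By monotonicity and subadditivity,
\[
f_{n+1}(\mu)\leq C(E_\mu\otimes p^n,\mu)\leq C(\tau_\mu)+\int f_n\,d\tau_\mu=C(\tau_\mu).
\]
This proves \eqref{e:induct}.

In state $t$, the likelihood ratio of $t'$ to $t$ after $n$ draws equals one if $p(t')=p(t)$. Otherwise it tends to zero almost surely, by the strong law of large numbers. So the posterior converges to $\mu$ conditioned on the cell of $t$, and $\tau(p^n,\mu)\to\tau(\Pi_p,\mu)$ weakly. Letting $n\to\infty$ in \eqref{e:induct} gives $C(\tau_\mu)\geq C(\Pi_p,\mu)$ on $\Do$. By Lemma \ref{l:stop} again,
\begin{equation}\label{e:key}
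g_p\geq w\geq C(\Pi_p,\cdot)\quad\text{on }\Delta.
\end{equation}

\noindent\emph{Necessity in (4).}
If $m$ is also prior-blind, the null experiment leads to the same lottery $\alpha$ at every $\mu\in\Do$. Its posterior is $\mu$, so $w(\mu)=\mu\cdot(u_p-u_\alpha)$ on $\Do$. Now apply \eqref{e:key} and \eqref{e:default}.

\medskip\noindent\emph{Sufficiency in (3) and (4).}
Set $m(\nu)=p(B)$ if $\nu\in\Delta(B)$ for a cell $B$. At other beliefs, set $m(\nu)=r(\nu)$ in case (3). In case (4), set $m(\nu)=\alpha$, where $\alpha$ comes from \eqref{e:default} with $f=C(\Pi_p,\cdot)$. The latter mechanism depends only on $\supp\nu$, so it is prior-blind.

On each $\Delta(B)$, both $w$ and $C(\Pi_p,\cdot)$ vanish. Elsewhere $w\geq C(\Pi_p,\cdot)$ by hypothesis. So for every experiment $F$,
\[
L(\tau(F,\mu))\geq C(F,\mu)+\int C(\Pi_p,\nu)\,d\tau(F,\mu)(\nu)\geq C(F\otimes\Pi_p,\mu)\geq C(\Pi_p,\mu).
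\]
The experiment $\Pi_p$ attains this bound and induces $p$.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:sharp}}
\begin{proof}
Both ``if'' statements follow from Theorem \ref{t:main}.

(1) Suppose $C\neq0$. By monotonicity, full revelation has some cost $c>0$ at some $\mu^*\in\Delta$. Let $\A=\{0,1\}$ and $u(a,t)=a$. Fix $0<\eps<\min\{c,1\}/2$. For $0<\eta<\eps$, let $p$ choose action $1$ with probabilities that lie in $[\eps,\eps+\eta]$ and differ across all states. Then $\eps\leq g_p<c$ and $\Pi_p$ is fully revealing, so $p$ is not neutral. As $\eta\to0$, all likelihood ratios of $p$ tend to one, so its posteriors tend to the prior, uniformly in the prior. Since $C$ is uniformly continuous on the compact space $\Delta(\Delta)$, $\max_\mu C(p,\mu)\to0$. Thus $p$ is robust for small $\eta$.

(2) Suppose $f=C(E,\cdot)$ is not concave, where $E$ has a finite signal set $S_E$. Choose $\mu^*$ and $\eta>0$ with $f(\mu^*)+\eta<\cav f(\mu^*)$. As $f$ is bounded and continuous, there is $\ell>0$ such that
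\[
f(\mu)\leq f(\mu^*)+\eta+\ell\|\mu-\mu^*\|_1\quad\text{for all }\mu.
\]
Let $\A$ be the disjoint union of $S_E$ and $\{-1,1\}^{\T}$. Actions in $S_E$ pay zero, and
\[
u(z,t)=-\big[f(\mu^*)+\eta+\ell(z_t-z\cdot\mu^*)\big]\quad\text{for }z\in\{-1,1\}^{\T}.
\]
For the rule $p=E$, we have $g_p(\mu)=f(\mu^*)+\eta+\ell\|\mu-\mu^*\|_1$. So $g_p\geq f$, while $g_p(\mu^*)<\cav f(\mu^*)$. The rule is robust but not privately robust.
\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:general}}
\begin{proof}
Suppose $g_p\geq D_Y$. Set $m(\nu)=p(B)$ for $\nu\in Y\cap\Delta(B)$, and $m(\nu)=r(\nu)$ off $Y$. Then $w=0$ on $Y$ and $w=g_p$ off $Y$. Fix $\mu\in\Do$. A cheapest distribution on $Y$ with mean $\mu$ induces $p$ and has $L=K_Y(\mu)$. Any other distribution on $Y$ with mean $\mu$ has $L\geq K_Y(\mu)$.

Now let $\tau$ have mean $\mu$ and $\beta=\tau(\Delta\setminus Y)>0$. Form $\bar\tau$ by moving the mass outside $Y$ to its conditional mean $\bar\nu$. Monotonicity of $C$ and convexity of $g_p$ give
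\[
L(\tau)\geq C(\bar\tau)+\beta g_p(\bar\nu)\geq C(\bar\tau)+\beta D_Y(\bar\nu)\geq K_Y(\mu).
\]
So $m$ implements $p$ at $\mu$.

Conversely, let a belief-based $m$ implement $p$ on $\Do$. Since $E_\mu\succeq p$, Lemma \ref{l:stop} gives $w\geq C(p,\cdot)\geq0$. Let $Y_0=\{w=0\}$ and let $Y$ be its closure. By \eqref{e:zero}, $\tau_\mu(Y_0)=1$ for each $\mu\in\Do$. So the compact set $\conv Y$ contains $\Do$ and hence equals $\Delta$. It follows that $Y$ contains the degenerate beliefs. If $\nu\in Y_0$, then $C(p,\nu)=0$, so $\tau(p,\nu)$ is a point mass by positivity. This means that $p$ is constant on $\supp\nu$. Since $\bigcup_B\Delta(B)$ is closed, $Y$ is a standard of proof.

Take $\tau=\beta\delta_\nu+(1-\beta)\tau'$ with $\tau'(Y)=1$ and mean $\mu\in\Do$. Choose finitely supported $\tau'_n$ on $Y_0$ converging weakly to $\tau'$, and put $\tau^n=\beta\delta_\nu+(1-\beta)\tau'_n$. The means $\mu_n$ of $\tau^n$ converge to $\mu$, so they eventually lie in $\Do$. By \eqref{e:ic},
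\[
C(\tau_{\mu_n})\leq C(\tau^n)+\beta w(\nu)\leq C(\tau^n)+\beta g_p(\nu).
\]
A subsequence of $\tau_{\mu_n}$ converges weakly. Its limit has mean $\mu$ and is carried by $Y$, since $Y$ is closed. By continuity of $C$, $K_Y(\mu)\leq C(\tau)+\beta g_p(\nu)$. Hence $g_p(\nu)\geq D_Y(\nu)$.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:disc}}
\begin{proof}
(1) The sufficiency argument for Theorem \ref{t:main}(3) uses neither continuity nor full support, and $C(\Pi_p,\mu)\leq g_p(\mu)$ is finite. For necessity, $\tau_\nu$ is now defined for every $\nu\in\Delta$, and the null deviation gives $w(\nu)\geq C(\tau_\nu)$ directly. Using this in place of Lemma \ref{l:stop}, the same induction proves \eqref{e:induct} for all $\mu\in\Delta$. (The $f_n$ are lower semicontinuous, hence Borel. The relation $E_\mu\succeq p$ holds on $\supp\mu$, which is all that matters for distributions of posteriors.) By lower semicontinuity,
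\[
C(\Pi_p,\mu)\leq\liminf_nf_n(\mu)\leq C(\tau_\mu)\leq w(\mu)\leq g_p(\mu).
\]

(2) Suppose a belief-based mechanism implements a nonconstant $p$ on $\Do$. Each $E_\nu$ is then informative, so the null deviation gives $w(\nu)\geq C(E_\nu,\nu)>0$ for all $\nu\in\Do$. But $\tau_\mu(\Do)=1$. This contradicts \eqref{e:zero}, which holds for any cost.
\end{proof}

\subsection*{A.III: Proofs for Section 5}

For $E$ with finitely many signals, let $q_\mu=\sum_t\mu(t)E(t)$. For any signal distribution $q$, we have the identity $\sum_t\mu(t)\KL(E(t)\|q)=I(E,\mu)+\KL(q_\mu\|q)$. Thus
\begin{equation}\label{e:var}
I(E,\mu)=\min_q\sum_t\mu(t)\KL(E(t)\|q),
\end{equation}
with the minimum attained at $q_\mu$. In particular, $I(E,\cdot)$ is concave.

\begin{lemma}\label{l:capacity}
Let $x\in\mathbb R^{\T}$. Then $\mu\cdot x\geq\kappa I(E,\mu)$ for all $\mu\in\Delta$ if and only if some $q$ satisfies $x_t\geq\kappa\KL(E(t)\|q)$ for all $t$.
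\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{e:var}. For necessity, let $\mu^*$ maximize $J(\mu)=\kappa I(E,\mu)-\mu\cdot x$, with value $v\leq0$. Fix $t$ and let $\mu_\eps=(1-\eps)\mu^*+\eps\delta_t$. By \eqref{e:var},
\[
v\geq J(\mu_\eps)\geq(1-\eps)v+\eps\big[\kappa\KL(E(t)\|q_{\mu_\eps})-x_t\big].
\]
So the bracket is at most $v\leq0$. Let $\eps\to0$. Lower semicontinuity of $\KL$ gives the claim with $q=q_{\mu^*}$.
\end{proof}

\subsubsection*{PROOF OF PROPOSITION \ref{p:entropy}}
\begin{proof}
By concavity, the envelopes in Theorem \ref{t:main} have no effect. Part (1) follows from \eqref{e:default} and Lemma \ref{l:capacity} with $E=p$. For $E=\Pi_p$, the lemma asks for a distribution $q$ on cells with $x^\alpha_t\geq-\kappa\log q(B)$ whenever $t\in B$. Equivalently, $q(B)\geq\exp(-\min_{t\in B}x^\alpha_t/\kappa)$ for each $B$. Such a $q$ exists exactly when these lower bounds sum to at most one.
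\end{proof}

\subsubsection*{PROOF OF THEOREM \ref{t:small}}
\begin{proof}
(1) If $Z_p=\varnothing$, then $\min g_p>0$. Since $C_\phi$ is bounded, all four conditions hold for small $\kappa$. For density, let $p^*$ choose a best action for Sender in each state. It is strictly better than the uniform lottery in every state, so $g_{p^*}>0$. The rule $(1-\eps)p+\eps p^*$ has rent $(1-\eps)g_p+\eps g_{p^*}>0$.

For the other parts we need one estimate. If $Z_p\subset\Delta(B)$, there is $c>0$ with
\begin{equation}\label{e:linear}
g_p(\mu)\geq c\,(1-\mu(B))\quad\text{for all }\mu\in\Delta.
\end{equation}
Indeed, $\Delta$ is covered by finitely many polytopes on each of which $g_p$ is affine. At each of their vertices, either $\mu(B)=1$ or $g_p(\mu)>0$. Choose $c$ so that \eqref{e:linear} holds at all these vertices.

(2) Each of the four properties implies robustness. If $p$ is robust for some $\kappa>0$, then $C_\phi(p,\mu)=0$ on $Z_p$. By strict convexity, $p$ is constant on the support of each $\mu\in Z_p$. The set $Z_p$ is convex, being the zero set of a nonnegative convex function. So it lies in a single $\Delta(B)$.

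Conversely, let $Z_p\subset\Delta(B)$, and let $\phi$ have Lipschitz constant $\ell$ for $\|\cdot\|_1$. Summing over cells $B'$ of positive probability,
\[
C_\phi(\Pi_p,\mu)\leq\ell\sum_{B'}\mu(B')\,\|\mu(\cdot\mid B')-\mu\|_1
=2\ell\sum_{B'}\mu(B')(1-\mu(B'))\leq4\ell(1-\mu(B)).
\]
The right side is affine, so it also bounds $\cav C_\phi(\Pi_p,\cdot)$. By \eqref{e:linear}, $p$ is privately neutral when $4\ell\kappa\leq c$. This implies the other three properties.

(3) If $p$ is neutral for some $\kappa>0$, the Kraft sum in Proposition \ref{p:entropy} is at most one for some $\alpha$. It has at least two positive terms, so each is below one. Hence $x^\alpha_t>0$ for all $t$, and $g_p(\mu)\geq\mu\cdot x^\alpha>0$ for all $\mu$. The converse is (1).

Now let $Z_p\neq\varnothing$. If $p$ is robust for some $\kappa>0$, take $\alpha$ and $q$ from Proposition \ref{p:entropy}(1). For $\mu\in Z_p$,
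\[
0=g_p(\mu)\geq\mu\cdot x^\alpha\geq\kappa\sum_t\mu(t)\KL(p(t)\|q),
\]
so $p(t)=q$ on $\supp\mu$. Thus $Z_p\subset\Delta(B)$ for the cell $B=p^{-1}(q)$. Each $\KL(p(t)\|q)$ is finite, which is the support condition. Conversely, given such a cell, $\ell=\max_t\KL(p(t)\|p(B))$ is finite, and \eqref{e:var} gives $I(p,\mu)\leq\ell(1-\mu(B))$. By \eqref{e:linear}, $p$ is robust when $\kappa\ell\leq c$.
\end{proof}

\subsection*{A.IV: Proofs for Section 6}

\subsubsection*{PROOF OF PROPOSITION \ref{p:match}}
\begin{proof}
We use Proposition \ref{p:many}(2) below. The school $d_i$ depends only on the other students' types. If the stated inequalities hold, any matching that sends $i$ to $d_i$ serves as his default, so $\psi$ is robust.

Conversely, suppose $i$ strictly prefers $d=d_i(P)$ to $\psi_i(P)$. Give every other student one type, and give $i$ two. Type $t$ produces the profile $P$. Type $t'$ produces a profile $P'$ in which every school ranks $i$ last and $i$ ranks $d$ last, all other comparisons being as in $P$.

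Delete $i$ from any stable matching at $P'$. The result is stable in the market without $i$: a student who wanted the vacated school would have blocked the original matching, since that school ranks $i$ last. The vacated school is therefore $d$, so $\psi_i(P')=d$. A default lottery that is weakly worse than $d$ for type $t'$ must assign $i$ to $d$ for sure. But type $t$ strictly prefers this to $\psi_i(P)$. So no default exists, and $\psi$ is not robust.

For the last claim, let $n\geq3$ and take a profile in which all students rank school $n$ last. With one student removed, school $n$ is unmatched, since otherwise its student would block with the empty school. So $d_i=n$ for all $i$, and every stable matching satisfies the inequalities at this profile. Choose the profile so that students $1,2$ and schools $1,2$ rank each other in the top two places. For $k=1,2$, let student $k$ rank school $k$ first, and let school $k$ rank student $3-k$ first. Both ways of matching these four agents, together with any stable matching of the rest, are stable. Select one that is not student-optimal at this profile, and use student-proposing deferred acceptance at all others. The latter is robust \citep[Proposition 5]{GL}, so it satisfies the inequalities. Hence so does the modified mechanism.
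\end{proof}

\section*{Appendix B: Many Senders}
\setcounter{proposition}{0}
\renewcommand{\theproposition}{B.\arabic{proposition}}

There are finitely many senders with independent types $t_i\in\T_i$, payoffs $u_i(a,t_i)$, and regular subadditive costs $C_i$. They simultaneously choose experiments about their own types. Implementation is in Nash equilibrium, at every full-support product prior. Let $g_i(\cdot\mid t_{-i})$ be Sender $i$'s rent under the rule $p(\cdot,t_{-i})$. Let $\Pi_i$ reveal the function $p(t_i,\cdot)$, and call the level sets of $t_i\mapsto p(t_i,\cdot)$ the cells of $i$.

\begin{proposition}\label{p:many}
\begin{enumerate}
\item A belief-based mechanism implements $p$, through equilibria in which each Sender's experiment depends only on his own prior, if and only if $g_i(\cdot\mid t_{-i})\geq C_i(\Pi_i,\cdot)$ for all $i$ and $t_{-i}$.
\item At zero cost, $p$ is robust if and only if there are lotteries $\alpha_i(t_{-i})$ with $u_i(p(t),t_i)\geq u_i(\alpha_i(t_{-i}),t_i)$ for all $i$ and $t$.
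\end{enumerate}
\end{proposition}

\begin{proof}
Given $\mu_{-i}$, the interim rule $\bar p(t_i)=\sum_{t_{-i}}\mu_{-i}(t_{-i})p(t_i,t_{-i})$ has rent
\[
g_{\bar p}=\sum_{t_{-i}}\mu_{-i}(t_{-i})\,g_i(\cdot\mid t_{-i}).
\]

(1) Fix a full-support $\mu_{-i}$ and average the mechanism over the other senders' posteriors, whose distribution does not depend on $\mu_i$. This gives a one-Sender belief-based mechanism that implements $\bar p$ at every full-support $\mu_i$. By Theorem \ref{t:main}, $g_{\bar p}\geq C_i(\Pi_{\bar p},\cdot)$. If $t_i$ and $t_i'$ lie in different cells of $i$, some coordinate of $\bar p(t_i)-\bar p(t_i')$ is a polynomial in $\mu_{-i}$ that is nonzero at some degenerate $\mu_{-i}$. It is therefore nonzero on an open dense set of product priors. So $\Pi_{\bar p}=\Pi_i$ for a dense set of $\mu_{-i}$. Let $\mu_{-i}\to\delta_{t_{-i}}$ within this set.

Conversely, $p$ depends only on the profile of cells. Choose the corresponding lottery when every posterior is supported in a cell. When only $i$'s posterior $\nu_i$ is not, choose his worst action at $\nu_i$. Choose a fixed action otherwise. If each $j\neq i$ runs $\Pi_j$, Sender $i$'s interim loss $w$ is zero at beliefs supported in a cell, and equals $g_{\bar p}\geq C_i(\Pi_i,\cdot)$ elsewhere. The last display in the proof of Theorem \ref{t:main} shows that $\Pi_i$ is a best reply.

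(2) If $p$ is robust, the null deviation gives $g_{\bar p}(\mu_i)\geq0$ at every full-support product prior, because the resulting action is independent of $t_i$. Taking limits, $g_i(\cdot\mid t_{-i})\geq0$, and Lemma \ref{l:minimax} supplies $\alpha_i(t_{-i})$. Conversely, such lotteries give $g_i(\cdot\mid t_{-i})\geq0$, and (1) applies.
\end{proof}

\section*{Appendix C: The Role of the Hypotheses}

In both examples $\T=\{0,1\}$, and the rule is neutral although $g_p\geq C(\Pi_p,\cdot)$ fails.

\paragraph{A regular cost that is neither subadditive nor positive.}
Let $C=\max\{I-k,0\}$ with $0<k<\log2$. Let $\A=\{0,1\}$ and $u=0$. Take a nonconstant rule $p$ with full-support lotteries and $\max_\mu I(p,\mu)<k$. Let $m(\nu)=1$ if $\nu(1)$ is rational, and $m(\nu)=0$ otherwise. At any $\mu\in\Do$, Sender can run $p$ and then, after signal $a$, split his posterior into two nearby beliefs at which $m=a$. If the splits are small enough, this experiment is free and therefore optimal. It induces $p$. Yet $g_p=0$, while $C(\Pi_p,\mu)>0$ at the uniform prior. The condition of Theorem \ref{t:general} fails too, as taking $\beta=1$ shows.

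\paragraph{A subadditive cost that is discontinuous.}
At full-support priors, let the cost of $E$ be the total variation distance between $E(0)$ and $E(1)$. This is the two-state case of the minimal likelihood ratio cost, which \citet{BZ} show is sequential learning-proof. Let actions $a_0$ and $a_1$ pay one, and let action $b$ pay zero. Set $m(\delta_t)=a_t$, and $m=b$ elsewhere. An experiment that reveals state $t$ conclusively with conditional probability $\lambda_t$ costs at least $\max_t\lambda_t$ and earns $\sum_t\mu(t)\lambda_t$, so its net payoff is at most zero. Revealing the state with probability $\frac12$, and nothing otherwise, attains zero. Hence $p(t)=\frac12a_t+\frac12b$ is neutral, although $g_p=\frac12<1=C(\Pi_p,\cdot)$ on $\Do$. So priors without full support cannot be dropped from Proposition \ref{p:disc}(1).

\end{document}
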